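\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\lift}{\mathcal{Q}}

\title{How Long Can You Stay in a Compact Polytope?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every trajectory of an affine differential equation leaves
a compact polytope in $\R^d$, and that all coefficients are $b$-bit
rationals. D'Costa, Lefaucheux, Ouaknine, and Worrell proved that every
trajectory then leaves by time $4\exp(640bd^{4d+10})$. We give a short
proof of the stronger bound $2^{16bd^2}$, by integrating the equation
once and applying Cramer's rule once. The same argument bounds the number
of iterations of a terminating affine loop with a compact polytope as its
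guard.
\end{abstract}

\section{Introduction}

A continuous linear dynamical system is specified by an equation
$\dot x(t)=f(x(t))$, with $f:\R^d\to\R^d$ affine. In a hybrid automaton,
such an equation governs the state within a control location, and the
automaton may remain in that location only while the state lies in a
prescribed region. Bounding the time that a trajectory can spend in the
region thus bounds the wait for the next discrete transition.

When the region is a polytope $\poly$, the question of whether all
trajectories leave it is the \emph{Continuous Polytope Escape Problem
(CPEP)}, which Ouaknine, Sousa Pinto, and Worrell proved
decidable~\cite{OPW17}. For compact $\poly$, D'Costa, Lefaucheux,
Ouaknine, and Worrell~\cite{DLOW20} gave a polynomial-time algorithm.
Their main theorem~\cite[Theorem~3]{DLOW20} is quantitative: if all
trajectories leave, then they do so by time
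\begin{equation}\label{eq:old}
  4\exp\bigl(640\,b\,d^{4d+10}\bigr),
\end{equation}
where $b$ is the bit size of the data.

\textbf{Main contributions.}
We give an elementary proof of this theorem, with~\eqref{eq:old} replaced
by $2^{16bd^2}$. The idea is to record only four things about a stretch
of trajectory inside $\poly$: its two endpoints, its integral, and its
duration. These satisfy a system of linear constraints whose coefficients
are those of the input. If all trajectories escape, the system defines a
bounded polytope. The duration is then a coordinate of a point of this
polytope, and Cramer's rule bounds it.

The proof in~\cite{DLOW20}, which is the only earlier proof
of~\eqref{eq:old} known to us, passes to Jordan normal form and removes
the non-real eigenvalues by a convexity argument. It then treats
negative, zero, and positive eigenvalues separately, and controls the
resulting quantities through heights of algebraic numbers and root
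separation. None of these steps is needed here. The bound also becomes
singly exponential in the dimension for every matrix,
whereas~\cite{DLOW20} states such bounds for invertible or diagonalisable
matrices. By contrast, for discrete-time systems on general compact
semialgebraic sets, a doubly exponential dependence is
unavoidable~\cite{DLNOW22}.

Short proofs of the \emph{qualitative} escape criterion were already
known. In control theory, one shows by separation that if $\poly$
contains no equilibrium, then some linear functional strictly decreases
along the flow in $\poly$; see~\cite{HCS06,RB06}. The counterpart for
programs is that a bounded linear-constraint loop has either a fixed
point or a linear ranking function; see~\cite{BDG19}. One could also
extract a bound in terms of $b$ and $d$ from that approach, by choosing a
functional of small bit size and estimating its range and its rate of
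decrease. Our argument needs no separating functional and makes a single
size estimate.

The ingredients are classical. Averaging an orbit is the usual proof of
the Markov--Kakutani fixed-point theorem~\cite{Kak38}. Our linear
constraints are the degree-one part of the occupation-measure relaxations
used in optimal control~\cite{LHPT08}, and linearising a constraint by
multiplying it by the duration is familiar from linear hybrid
automata~\cite{AHH96}. What we add is the observation that the textbook
estimate for the vertices of a polytope, applied to these constraints,
already proves the escape-time theorem.

Lastly, replacing the integral by a sum handles the \emph{Discrete
Polytope Escape Problem (DPEP)}. This lowers the iteration bound
$e^{bd^{O(d)}}$ of~\cite{DLOW20} to $2^{O(bd^2)}$.

\section{Preliminaries}

\subsection{The Continuous and Discrete Escape Problems}

An \emph{instance} of dimension $d\geq1$ is a tuple $(A,a,B,c)$ of
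rational matrices and vectors, which describes
\[
  f(x)=Ax+a \qquad\text{and}\qquad \poly=\{x\in\R^d\mid Bx\leq c\}.
\]
The instances of~\cite{DLOW20} are those with $a=0$. Throughout, $\poly$
is compact. We also take it to be non-empty, as otherwise there is
nothing to prove. The instance has \emph{$b$-bit entries} if every entry
is a fraction $p/q$ of integers with $|p|<2^b$ and $1\leq q<2^b$. This
holds in particular if the whole tuple has bit size $b$.

In the CPEP, a \emph{trajectory} is a solution of $\dot x(t)=f(x(t))$,
$t\geq0$, and a \emph{fixed point} is a zero of $f$. In the DPEP, a
trajectory is a sequence with $x_{k+1}=f(x_k)$, and a fixed point is a
solution of $f(x)=x$. In both settings, a point is \emph{trapped} if the
trajectory starting there stays in $\poly$ forever, and the instance is
\emph{positive} if no point is trapped. A fixed point in $\poly$ is
trapped, so in a positive instance $\poly$ contains no fixed point. A
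number $T$ is an \emph{escape-time bound} if every trajectory is outside
$\poly$ at some time in $[0,T]$. The trajectory may re-enter later.

\subsection{Vertices of Polytopes}

By a \emph{constraint} we mean a linear equation or a non-strict linear
inequality. We use one standard fact~\cite[Chapter~8]{Sch86}: a bounded
subset of $\R^m$ defined by finitely many constraints is the convex hull
of its vertices, and each vertex is the unique solution of some $m$ of
the constraints, taken as equations.

The \emph{weight} of a constraint is the sum of the absolute values of
its coefficients, including the constant term. The following estimate is
well known.

\begin{lemma}[Cramer bound]\label{lem:cramer}
Let $\lift\subseteq\R^m$ be bounded and defined by finitely many
constraints with integer coefficients, each of weight less than $H$. Then
every coordinate of every point of $\lift$ is less than $H^m$ in absolute
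value.
\end{lemma}
\begin{proof}
It suffices to consider a vertex $z$. It solves a system $Mz=h$ formed
from $m$ of the constraints, with $M$ invertible. By Cramer's rule,
$z_i=\det M_i/\det M$, where $M_i$ is $M$ with its $i$-th column replaced
by $h$. The denominator is a non-zero integer. By the Leibniz formula,
$|\det M_i|$ is at most the product of the $\ell_1$-norms of the rows of
$M_i$, and each of these norms is less than $H$.
\end{proof}

\section{Deciding Escape by Averaging}\label{sec:average}

Consider a continuous trajectory that lies in $\poly$ throughout $[0,T]$,
where $T>0$, and let $\bar x=\frac1T\int_0^T x(t)\,dt$ be its mean.
Integrating $Bx(t)\leq c$ and $\dot x(t)=Ax(t)+a$ over $[0,T]$ gives
\begin{equation}\label{eq:mean}
  \bar x\in\poly \qquad\text{and}\qquad x(T)-x(0)=T f(\bar x).
\end{equation}
This is all that we shall use about the dynamics.

Suppose that $\poly$ contains no fixed point. By compactness, the least
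speed $\delta=\min_{w\in\poly}\|f(w)\|$ is positive and the diameter $D$
of $\poly$ is finite. Taking norms, we see that
\begin{equation}\label{eq:speed}
  u,v,w\in\poly \ \text{ and }\ v-u=\tau f(w)
  \qquad\Longrightarrow\qquad \tau\leq D/\delta .
\end{equation}

In passing, we recover the known criterion for escape.

\begin{theorem}[\cite{HCS06,RB06,DLOW20}]\label{th:fixed}
A CPEP instance is positive if and only if $\poly$ contains no fixed
point.
\end{theorem}
\begin{proof}
A fixed point in $\poly$ is trapped. If there is none,
then~\eqref{eq:mean} and~\eqref{eq:speed} show that no trajectory stays
in $\poly$ for longer than $D/\delta$.
\end{proof}

As observed in~\cite{DLOW20}, the CPEP for compact polytopes can
therefore be decided in polynomial time, by testing whether the system
$Bx\leq c$, $Ax+a=0$ is feasible.

\section{Bounding the Time Spent in the Polytope}\label{sec:bound}

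We now prove the main result.

\begin{theorem}\label{th:main}
Every positive CPEP instance of dimension $d$ with $b$-bit entries has
the escape-time bound
\[
  2^{16bd^2}.
\]
In particular, the larger number $4\exp(640bd^{4d+10})$ is an escape-time
bound.
\end{theorem}

The proof has two steps. In Subsection~\ref{sec:lift} we
rewrite~\eqref{eq:mean} as membership of a polytope, and in
Subsection~\ref{sec:size} we apply Lemma~\ref{lem:cramer} to that
polytope.

\subsection{Replacing the Trajectories with a Polytope}\label{sec:lift}

The conditions~\eqref{eq:mean} become linear if we take the integral
$T\bar x$ as a variable in place of $\bar x$. Accordingly, let
$\lift\subseteq\R^{3d+1}$ consist of all
$(u,v,y,\tau)\in\R^d\times\R^d\times\R^d\times\R$ such that
\begin{equation}\label{eq:lift}
  \boxed{\ \tau\geq1,\quad Bu\leq c,\quad Bv\leq c,\quad By\leq\tau c,
  \quad v-u=Ay+\tau a.\ }
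\end{equation}
Equivalently, $\tau\geq1$, the points $u$, $v$, and $y/\tau$ lie in
$\poly$, and $v-u=\tau f(y/\tau)$.

\subsection{Bounding the Last Coordinate}\label{sec:size}

\begin{lemma}\label{lem:tau}
If the instance has $b$-bit entries and $f$ has no zero in $\poly$, then
$\tau<2^{16bd^2}$ for every $(u,v,y,\tau)\in\lift$.
\end{lemma}
\begin{proof}
The set $\lift$ is bounded: we have $1\leq\tau\leq D/\delta$
by~\eqref{eq:speed}, and $u$, $v$, and $y/\tau$ lie in the bounded set
$\poly$.

Consider one scalar constraint of~\eqref{eq:lift}. Up to sign, its
non-zero coefficients (constant term included) consist of at most $d+1$
entries of the instance and at most two $1$'s. Multiply the constraint by
the product of the denominators of those entries. It now has at most
$d+3\leq2^{2bd}$ non-zero coefficients, each an integer of absolute value
less than $2^{b(d+1)}\leq2^{2bd}$. Its weight is thus less than
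$2^{4bd}$. There are $3d+1\leq4d$ variables, so Lemma~\ref{lem:cramer}
gives $\tau<(2^{4bd})^{4d}=2^{16bd^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since the instance is positive, $f$ has no zero in $\poly$. Let
$T=2^{16bd^2}$. If a trajectory stayed in $\poly$ throughout $[0,T]$,
then $(x(0),x(T),T\bar x,T)$ would belong to $\lift$ by~\eqref{eq:mean},
contradicting Lemma~\ref{lem:tau}.
\end{proof}

We close this section with a remark on sharpness. Let $L\geq d$ be the
total bit size of the instance, so that the product of $|p|+q$ over all
entries $p/q$ is at most $2^L$. After clearing denominators, a constraint
of~\eqref{eq:lift} involving the entries $p_i/q_i$ has weight at most
\[
  \Bigl(2+\sum_i\frac{|p_i|}{q_i}\Bigr)\prod_i q_i
  \;\leq\; 2\prod_i\bigl(|p_i|+q_i\bigr).
\]
Each entry occurs in at most three constraints, and the proof of
Lemma~\ref{lem:cramer} bounds the coordinates of a vertex by the product
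of the weights of $3d+1$ distinct constraints. For a positive instance we
therefore have $\tau\leq2^{3d+1+3L}$ on $\lift$, which gives an
escape-time bound of $2^{O(L)}$.

An example from~\cite{DLOW20} matches this. The equation
$\dot x=2^{-k}x$ on $\poly=[1,2]$ has size $L=k+O(1)$, and its trajectory
from $1$ stays in $\poly$ until time $2^k\ln2$. The worst-case escape
time of a positive instance of size at most $L$ is thus $2^{\Theta(L)}$.

\section{The Discrete-Time Case}

In discrete time, the displacement $g(x)=f(x)-x$ plays the part of the
velocity.

\begin{theorem}\label{th:discrete}
A DPEP instance is positive if and only if $\poly$ contains no fixed
point. Every positive DPEP instance of dimension $d$ with $b$-bit entries
has the escape-time bound $N=2^{16(b+1)d^2}$.
\end{theorem}
\begin{proof}
A fixed point in $\poly$ is trapped, so it suffices to show that $N$ is
an escape-time bound whenever $g$ has no zero in $\poly$. Suppose that
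$x_0,\dots,x_N$ all lie in $\poly$, and put
$\bar x=\frac1N\sum_{k=0}^{N-1}x_k$. Then $\bar x\in\poly$ and, as $g$ is
affine,
\[
  x_N-x_0=\sum_{k=0}^{N-1}g(x_k)=N g(\bar x).
\]
Hence $(x_0,x_N,N\bar x,N)$ belongs to the set $\lift$ associated with
the instance $(A-I,a,B,c)$. That instance has $(b+1)$-bit entries and its
affine map is $g$. Lemma~\ref{lem:tau} now gives $N<2^{16(b+1)d^2}$, a
contradiction.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AHH96}
R.~Alur, T.~A. Henzinger, and P.-H. Ho.
Automatic symbolic verification of embedded systems.
\emph{IEEE Transactions on Software Engineering}, 22(3):181--201, 1996.

\bibitem{BDG19}
A.~M. Ben-Amram, J.~J. Dom\'enech, and S.~Genaim.
Multiphase-linear ranking functions and their relation to recurrent sets.
In \emph{SAS}, 2019. arXiv:1811.07340.

\bibitem{DLNOW22}
J.~D'Costa, E.~Lefaucheux, E.~Neumann, J.~Ouaknine, and J.~Worrell.
Bounding the escape time of a linear dynamical system over a compact
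semialgebraic set.
In \emph{MFCS}, 2022. arXiv:2207.01550.

\bibitem{DLOW20}
J.~D'Costa, E.~Lefaucheux, J.~Ouaknine, and J.~Worrell.
How fast can you escape a compact polytope?
In \emph{STACS}, LIPIcs 154, pages 49:1--49:11, 2020. arXiv:2001.08200.

\bibitem{HCS06}
L.~C. G. J.~M. Habets, P.~J. Collins, and J.~H. van Schuppen.
Reachability and control synthesis for piecewise-affine hybrid systems on
simplices.
\emph{IEEE Transactions on Automatic Control}, 51:938--948, 2006.

\bibitem{Kak38}
S.~Kakutani.
Two fixed-point theorems concerning bicompact convex sets.
\emph{Proceedings of the Imperial Academy}, 14:242--245, 1938.

\bibitem{LHPT08}
J.~B. Lasserre, D.~Henrion, C.~Prieur, and E.~Tr\'elat.
Nonlinear optimal control via occupation measures and LMI-relaxations.
\emph{SIAM Journal on Control and Optimization}, 47(4):1643--1666, 2008.

\bibitem{OPW17}
J.~Ouaknine, J.~Sousa Pinto, and J.~Worrell.
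On the polytope escape problem for continuous linear dynamical systems.
In \emph{HSCC}, 2017.

\bibitem{RB06}
B.~Roszak and M.~E. Broucke.
Necessary and sufficient conditions for reachability on a simplex.
\emph{Automatica}, 42(11):1913--1918, 2006.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
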